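\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The Power of Two Signs in Online Balancing of Sparse Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random vectors in $\{0,1\}^n$, each with $d$ ones, arrive one at a time. Each must be given a sign on arrival, with the aim of keeping the signed sum small in the maximum norm. For all $2\le d\le n/2$ and every number $T\ge n$ of vectors, we show that the best value achievable with high probability is $\frac{\log\log n}{2\log\varphi}+\Theta(\sqrt d)$, up to an additive constant, where $\varphi$ is the golden ratio. When $T$ is polynomial in $n$, the same bound can be achieved for all partial sums at once.
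\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the online, average-case version of the Beck--Fiala problem. Let $I_1,I_2,\dots$ be independent uniformly random $d$-element subsets of $\{1,\dots,n\}$, and let $X_t$ be the indicator vector of $I_t$. An \emph{online algorithm} chooses a sign $\varepsilon_t\in\{-1,1\}$ knowing only $X_1,\dots,X_t$ and, possibly, some independent randomness of its own. Put
\[
S_t=\varepsilon_1X_1+\dots+\varepsilon_tX_t .
\]
The problem is to find how small the \emph{discrepancy} $\|S_T\|_\infty$ can be made. Both $d$ and $T$ may depend on $n$. ``With high probability'' means with probability tending to $1$ as $n\to\infty$, and logarithms are natural.

For dense vectors, namely $T=n$ uniform elements of $\{-1,1\}^n$, Bansal and Spencer \cite{BS} obtained the optimal order $\sqrt n$. At the sparse end, Ajtai et al.\ \cite{AANRSW} showed that greedily signing random vectors $e_i-e_j$ gives order $\log\log n$. Algorithms designed for arbitrary input sequences give $O(\sqrt d\log (nT))$ \cite{ALS} and $O(\sqrt{d\log T})$ \cite{KRR}, and $O(\sqrt d)$ once $d\ge(\log T)^{1+o(1)}$ \cite{AT2}.

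The closest work is that of Altschuler and Tikhomirov \cite{AT}, on exactly the model above. They proved that the optimal online discrepancy has order $\log\log n$ when
\[
T=\Theta(n)\qquad\text{and}\qquad 2\le d\le\frac{(\log\log n)^2}{\log\log\log n}.
\]
Their work suggests that the order is $\max\{\sqrt d,\log\log n\}$ in general, and leaves this open. It also leaves open the leading constant and the case of longer horizons. (These earlier results on discrepancy are quoted from memory, for comparison only. None is used in the proofs.)

Our main theorem answers the three questions. Let
\[
\varphi=\frac{1+\sqrt5}{2},\qquad \ell_n=\frac{\log\log n}{2\log\varphi}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for $2\le d\le n/2$.
\begin{enumerate}
\item[(i)] There is a deterministic online algorithm such that, for each fixed positive integer $A$, with high probability
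\[
\max_{t\le n^A}\|S_t\|_\infty\le \ell_n+C\sqrt d+3A .
\]
\item[(ii)] For every $T$, however large, there is an online algorithm such that with high probability $\|S_T\|_\infty\le\ell_n+C\sqrt d$.
\item[(iii)] Fix $\alpha\in(0,1]$. There are $c,C'>0$, depending only on $\alpha$, such that for $T\ge\alpha n$ every online algorithm has, with high probability,
\[
\|S_T\|_\infty\ge\ell_n+c\sqrt d-C' .
\]
\end{enumerate}
\end{theorem}

In particular, for $T\ge n$ the optimum is $\ell_n+O(1)$ when $d$ is fixed, and it is $(1+o(1))\ell_n$ if and only if $d=o((\log\log n)^2)$.

Our method is the one that Malyshkin and Paquette \cite{MP} used for the maximum degree of the min-choice preferential attachment tree, which develops the layered induction of Azar, Broder, Karlin and Upfal \cite{ABKU}. One follows a weighted count of the sites above each level. A site can climb only when two high sites are drawn together, so a bound at one level, valid over a range of times, gives a much better bound at the next. A separate estimate is needed to start this recursion, and a bounded number of extra levels to finish it.

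Two features distinguish our setting. The first is that $d$ sites are drawn at once, so the recursion contracts only after the fraction of high coordinates has fallen below $1/d$. A Gaussian tail of width $\sqrt d$ reaches this fraction at height $\sqrt{d\log d}$, which is too late. We reach it at height $O(\sqrt d)$ using a potential with a barrier, an idea taken from \cite{BS}. Our barrier is softened so that a few coordinates may cross it.

The second feature is that two high coordinates conflict only when their signs are opposite. This lets us break ties asymmetrically, as in V\"ocking's always-go-left rule for balls and bins \cite{V}. The golden ratio arises here for the same reason as it does there, in both the upper and the lower bound.

We now describe the algorithm and the plan of the proof. Set
\[
L=\lceil 2^{11}\sqrt d\,\rceil,\qquad H=2^{16}d^2 .
\]
Define an even function $f:\Z\to[1,\infty)$ by $f(0)=1$ and, for $y\ge0$,
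\begin{equation}\label{eq:f}
f(y+1)=(1+\psi(y))f(y),\qquad
\psi(y)=\frac1L\min\Big\{\frac{y+1}{L},1\Big\}\min\{f(y),H\}^{1/8}.
\end{equation}
Let $b$ be the least $y\ge0$ with $f(y)\ge H$. We will see that $b=O(\sqrt d)$. Coordinate $i$ of a vector $x\in\Z^n$ is \emph{exposed} if $|x(i)|\ge b$. The values
\[
b,\ -b,\ b+1,\ -(b+1),\ b+2,\ \dots
\]
are given the \emph{ranks} $0,1,2,3,4,\dots$, and all other values have rank $-1$. We write $r(y)$ for the rank of $y$.

\medskip
\noindent\textbf{The rule.} Let $x$ be the current vector and $I$ the arriving set. If $I$ contains no exposed coordinate, choose $\varepsilon$ to minimize $\sum_{i\in I}f(x(i)+\varepsilon)$, taking $\varepsilon=1$ in a tie. Otherwise, choose $\varepsilon$ so that the coordinates of highest rank in $I$ move toward $0$. Replace $x$ by $x+\varepsilon\one_I$.
\medskip

Exposed coordinates of equal rank have equal values, so the rule is well defined. Given a table of $f$, it takes $O(d)$ arithmetic operations per step. For the resulting process $x_t$, define
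\[
\Phi_t=\sum_{i=1}^n f(x_t(i)),\qquad
F_t(k)=\sum_{i=1}^n 2^{\lfloor (r(x_t(i))-k)/2\rfloor}\,\one\{r(x_t(i))\ge k\}.
\]
For $k\ge2$, a coordinate can rise to rank $k$ or above only if it has rank at least $k-2$ and is drawn together with a coordinate of rank at least $k-1$. As long as at most $n/(6d)$ coordinates are exposed, the expected increment of $F_t(k)$ is at most
\[
-\frac{d}{4n}F_t(k)+\frac{d^2}{n^2}F_t(k-1)F_t(k-2).
\]
Thus $\log(n/(dF_t(k)))$ should grow in $k$ at least like the Fibonacci numbers. The proof has four steps.

\begin{enumerate}
\item We show that $\Phi_t\le15n$, so that only $O(n/d^2)$ coordinates are exposed (Lemma~\ref{lem:start}).
\item We bound $F_t(k)$ level by level, reaching $F_t(k_*)\le\sqrt n$ at a rank $k_*\le2\ell_n+2$ (Lemma~\ref{lem:layers}). This step is needed only for $d\le(\log n)^3$.
\item We show that no coordinate gets much further (Lemma~\ref{lem:top}). This gives (i). The first three steps tolerate rare perturbations, and we use this to obtain (ii).
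\item We show that under any algorithm the bulk of the coordinates spreads over a width of order $\sqrt d$ (Lemma~\ref{lem:spread}). Running the Fibonacci recursion from there as a lower bound gives (iii).
\end{enumerate}

\section{Discussion}

Theorem~\ref{thm:main} does not identify the constant in front of $\sqrt d$, and we have made no attempt to optimize it. One may ask whether the optimal discrepancy minus $\ell_n$, divided by $\sqrt d$, converges when $T=n$, $d\to\infty$ and $d=o(n)$.

For horizons longer than polynomial, part (ii) controls the final sum only. We do not determine how the optimal value of $\max_{t\le T}\|S_t\|_\infty$ grows with $T$ in that range.

The golden ratio depends on the nonzero entries of $X_t$ having a common sign. If they have independent random signs, then any two high coordinates can conflict, and asymmetric tie-breaking should no longer help. For that model we expect the same theorem with $\ell_n$ replaced by $\log\log n/\log2$, the value that appears in \cite{ABKU,MP}.

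\section{Proofs}

Throughout, $n$ is sufficiently large and $\E_t$ denotes expectation given everything up to time $t$. We begin with three lemmas needed for the first step. Put
\[
w(y)=\frac{f(y+1)-f(y-1)}2,\qquad u(y)=\frac{f(y+1)+f(y-1)}2-f(y),
\]
so that $f(y+\varepsilon)-f(y)=\varepsilon w(y)+u(y)$ for $\varepsilon=\pm1$. Note that $w(y)$ has the sign of $y$. Put also
\[
z(y)=\min\big\{1,\sqrt{f(y)/d}\big\}\ge d^{-1/2}.
\]

\begin{lemma}\label{lem:f}
We have $b\le17L$, and $f(b+j)\le2H\exp(jd^{-1/4})$ for $j\ge0$. For every $y\in\Z$, the numbers $|w(y)|$, $u(y)$ and $f(|y|+2)-f(|y|+1)$ lie in $[0,d^{-1/4}f(y)]$, and
\begin{equation}\label{eq:onedim}
u(y)-\frac{|w(y)|z(y)}{64}\le\frac{4-f(y)}{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry take $y\ge0$. Since $H^{1/8}=4d^{1/4}$ and $f^{1/8}\le f^{1/2}$,
\begin{equation}\label{eq:psi}
\psi(y)\le\frac{d^{-1/4}}{512}\qquad\text{and}\qquad\psi(y)\le\frac{z(y)}{512}.
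\end{equation}
Next, $f(y)\le2$ for $y\le L$. Indeed, if this holds below $y$, then
\[
\log f(y)\le2^{1/8}\sum_{j=1}^{L}\frac{j}{L^2}<\log2 .
\]
If $y\ge L$ and $f(y)<H$, then $\psi(y)=f(y)^{1/8}/L$. As $(1+s)^{-1/8}\le1-s/16$ on $[0,1]$, we get
\[
f(y+1)^{-1/8}\le f(y)^{-1/8}-\frac1{16L}.
\]
Because $0<f^{-1/8}\le1$, this forces $b\le17L$. The bound on $f(b+j)$ follows from \eqref{eq:psi}.

Let $D(y)=f(y+1)-f(y)=\psi(y)f(y)$, which is increasing in $y\ge0$. We have $w(0)=0$ and $u(0)=D(0)=L^{-2}$. For $y\ge1$,
\[
w(y)=\tfrac12\big(D(y)+D(y-1)\big),\qquad u(y)=\tfrac12\big(D(y)-D(y-1)\big).
\]
So the three numbers in the statement lie in $[0,D(y+1)]$, and $D(y+1)\le d^{-1/4}f(y)$ by \eqref{eq:psi}.

Inequality \eqref{eq:onedim} is clear for $y=0$. For $y\ge1$, \eqref{eq:f} gives
\[
\frac{D(y-1)}{D(y)}\ge\frac{y}{y+1}\big(1+\psi(y-1)\big)^{-9/8}\ge1-\frac1{y+1}-2\psi(y).
\]
Together with $w(y)\ge D(y)/2$ and \eqref{eq:psi}, this yields
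\[
u(y)-\frac{w(y)z(y)}{64}\le\frac{D(y)}2\Big(\frac1{y+1}-\frac{3z(y)}{256}\Big).
\]
If $y<L$, the right side is at most $2^{1/8}/L^2\le(4-f(y))/L^2$. If $y\ge L$, then $1/(y+1)\le z(y)/256$ and $D(y)\ge f(y)/L$. The right side is then at most $-f(y)/(256L\sqrt d)\le-f(y)/L^2$.
\end{proof}

The next lemma measures what is gained by choosing the better sign.

\begin{lemma}\label{lem:sample}
Let $I$ be a uniformly random $d$-subset of $\{1,\dots,n\}$, where $d\le n/2$. For $v\in\R^n$ let $v_I$ be its restriction to $I$. Then
\begin{equation}\label{eq:khin}
\E\Big|\sum_{i\in I}v_i\Big|\ge\frac14\,\E\|v_I\|_2 .
\end{equation}
If $z\in(0,1]^n$ satisfies $\frac dn\sum_iz_i^2\le15$, then
\begin{equation}\label{eq:dual}
\E\Big|\sum_{i\in I}v_i\Big|\ge\frac{d}{16n}\sum_{i=1}^n|v_i|z_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the left side. Choose distinct indices $i_1,\dots,i_d,j_1,\dots,j_d$ uniformly at random. Their law is unchanged by swapping any $i_k$ with $j_k$. Khintchine's inequality with the best constant \cite{Sz} states that $\E|\sum_k\pm c_k|\ge\|c\|_2/\sqrt2$ for independent fair signs. Hence
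\[
2M\ge\E\Big|\sum_k(v_{i_k}-v_{j_k})\Big|\ge\frac1{\sqrt2}\,\E\Big(\sum_k(v_{i_k}-v_{j_k})^2\Big)^{1/2}.
\]
Given $i_1,\dots,i_d$, all the $v_{j_k}$ have the same conditional mean $\mu$. Since $d\mu$ is a conditional expectation of $\sum_kv_{j_k}$, we have $d\,\E|\mu|\le M$. Jensen's inequality and the triangle inequality now give
\[
2\sqrt2\,M\ge\E\Big(\sum_k(v_{i_k}-\mu)^2\Big)^{1/2}\ge\E\|v_I\|_2-\sqrt d\,\E|\mu|\ge\E\|v_I\|_2-M,
\]
which proves \eqref{eq:khin}.

By Cauchy--Schwarz, $\|v_I\|_2\ge\sum_{i\in I}|v_i|z_i/\|z_I\|_2$. Conditional on $i\in I$, the mean of $\|z_I\|_2^2$ is at most $1+15$, so the mean of $1/\|z_I\|_2$ is at least $1/4$. Thus $\E\|v_I\|_2\ge\frac d{4n}\sum_i|v_i|z_i$, and \eqref{eq:dual} follows.
\end{proof}

We will use the following form of the standard exponential drift bound (compare \cite{H}).

\begin{lemma}\label{lem:drift}
Let $a,J>0$, let $Y_t$ be an adapted process with $Y_0\le a$, and let $\tau$ be a stopping time. Suppose that for $t<\tau$,
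\[
Y_{t+1}-Y_t\le U_t-V_t\qquad\text{with }U_t,V_t\in[0,J],
\]
and that $2\E_tU_t\le\E_tV_t$ whenever $t<\tau$ and $Y_t\ge a$. Then
\[
\Pr\big[Y_t>2a\text{ for some }t\le\min\{T,\tau\}\big]\le(T+1)\exp\Big(-\frac{a-J}{3J}\Big).
\]
\end{lemma}

\begin{proof}
Let $s=1/(3J)$. We have $e^y\le1+y+y^2$ for $|y|\le1$, and $(U_t-V_t)^2\le J(U_t+V_t)$. So when $t<\tau$ and $Y_t\ge a$,
\[
\E_te^{s(Y_{t+1}-Y_t)}\le1+\tfrac s3\big(4\E_tU_t-2\E_tV_t\big)\le1 .
\]
Any excursion of $Y$ in $[a,\infty)$ that starts by time $\tau$ starts at a value at most $a+J$. During the excursion, and until $\tau$, the process $e^{sY_t}$ is a supermartingale. The excursion therefore exceeds $2a$ by time $\tau$ with probability at most $e^{-s(a-J)}$. Sum over the $T+1$ possible starting times.
\end{proof}

For part (ii) we need a slightly more general process. Let $x_0=0$. To obtain $x_{t+1}$ from $x_t$, first apply the rule with $I=I_{t+1}$. After that a \emph{nudge} may occur, which changes one arbitrary coordinate by $\pm1$. We assume only that a nudge has conditional probability at most $n^{-2}$, given all that precedes it. If there are no nudges, then $x_t=S_t$.

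Fix a positive integer $A$. Call $d$ \emph{small} if $d\le(\log n)^3$, and \emph{large} otherwise. For small $d$, let $g_0=g_1=1$ and $g_k=g_{k-1}+g_{k-2}$, and set
\[
a_k=\max\Big\{\sqrt n,\ \frac n{16d}e^{-g_k}\Big\}.
\]
Let $k_*$ be the least $k$ with $a_k=\sqrt n$. Since $g_k\ge\varphi^{k-1}$ and $g_{k_*-1}<\log n$, we have $2\le k_*\le2\ell_n+2$. Also
\begin{equation}\label{eq:fib}
a_k\ge\frac{16d}{n}\,a_{k-1}a_{k-2}\qquad(2\le k\le k_*).
\end{equation}
Define
\[
\begin{array}{lll}
h=\lceil k_*/2\rceil,&\quad\Lambda=h+3A+6&\quad\text{for small }d,\\[2pt]
h=0,&\quad\Lambda=\lceil(A+2)\log n\rceil&\quad\text{for large }d.
\end{array}
\]
Let $\tau$ be the first time at which one of the following conditions fails:
\begin{align}
&\Phi_t\le15n,\label{eq:c1}\\
&F_t(k)\le a_k\text{ for }2\le k\le k_*\qquad\text{(imposed only for small $d$)},\label{eq:c2}\\
&\|x_t\|_\infty\le b+\Lambda.\label{eq:c3}
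\end{align}
All three hold at time $0$. For $t<\tau$, \eqref{eq:c1} shows that at most $15n/H$ coordinates are exposed. Let $\chi_i$ be the indicator that $I_{t+1}\setminus\{i\}$ contains an exposed coordinate of $x_t$. Then for $t<\tau$,
\begin{equation}\label{eq:delta}
\E_t[\chi_i\mid i\in I_{t+1}]\le\delta:=\frac{15d}H\le\frac{2^{-12}}{d}.
\end{equation}

\begin{lemma}\label{lem:start}
With high probability, \eqref{eq:c1} holds for all $t\le\min\{n^A,\tau\}$.
\end{lemma}

\begin{proof}
Let $t<\tau$. Write $I=I_{t+1}$, let $O$ be the set of exposed coordinates, and let $w_i,u_i,z_i$ be the values of $w,u,z$ at $x_t(i)$. Put
\[
V_t=\Big|\sum_{i\in I\setminus O}w_i\Big|+\sum_{i\in I\cap O}|w_i| .
\]
The sign $\varepsilon$ chosen by the rule satisfies
\begin{equation}\label{eq:sign}
\varepsilon\sum_{i\in I}w_i\le-V_t+2\sum_{i\in I}|w_i|\chi_i .
\end{equation}
Indeed, if $I\cap O=\emptyset$, the left side equals $-V_t$. If $I\cap O=\{j\}$, then $\varepsilon w_j=-|w_j|$, and $\chi_i=1$ for all other $i\in I$. If $|I\cap O|\ge2$, then every $\chi_i$ equals $1$. In the last two cases \eqref{eq:sign} follows from the triangle inequality.

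Let $G=d^{-1/4}\min\{15n,\ d\,f(b+\Lambda)\}$. By Lemma~\ref{lem:f}, \eqref{eq:c1} and \eqref{eq:c3}, the sums $\sum_{i\in I}|w_i|$ and $\sum_{i\in I}u_i$ are at most $G$, and a nudge increases $\Phi$ by at most $G$. Hence $\Phi_{t+1}-\Phi_t\le U_t-V_t$, where
\[
U_t=\sum_{i\in I}\big(u_i+2|w_i|\chi_i\big)+G\,\one\{\text{a nudge occurs}\},
\]
and $U_t,V_t\in[0,4G]$. For both small and large $d$ we have $\Lambda d^{-1/4}=o(\log n)$. So $f(b+\Lambda)\le d^2n^{o(1)}$, and
\[
4G\le n^{o(1)}d^{-1/4}\min\{n,d^3\}\le n^{11/12+o(1)}\le n^{0.95}.
\]

Now $\frac dn\sum_iz_i^2\le\Phi_t/n\le15$. Applying \eqref{eq:dual} to the vector $(w_i\one\{i\notin O\})_i$, and using $z_i\le1$ for $i\in O$, we get
\[
\E_tV_t\ge\frac d{16n}\sum_{i=1}^n|w_i|z_i .
\]
By \eqref{eq:delta} and $G\le15n$,
\[
\E_tU_t\le\frac dn\sum_{i=1}^n\big(u_i+2\delta|w_i|\big)+\frac{15}n .
\]
Since $2\delta\le z_i/64$, these two bounds and \eqref{eq:onedim} give
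\[
2\E_tU_t-\E_tV_t\le\frac{2d}n\sum_{i=1}^n\Big(u_i-\frac{|w_i|z_i}{64}\Big)+\frac{30}n
\le\frac{2d}{L^2}\Big(4-\frac{\Phi_t}n\Big)+\frac{30}n .
\]
As $d/L^2\ge2^{-23}$, this is negative when $\Phi_t\ge15n/2$. Since $\Phi_0=n$, Lemma~\ref{lem:drift} with $a=15n/2$ and $J=n^{0.95}$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:layers}
For small $d$, with high probability \eqref{eq:c2} holds for all $t\le\min\{n^A,\tau\}$.
\end{lemma}

\begin{proof}
Let $t<\tau$ and $I=I_{t+1}$. For each $0\le j\le k_*$, at most $a_j$ coordinates have rank at least $j$. For $j\ge2$ this follows from \eqref{eq:c2}, and for $j\le1$ from $15n/H\le n/(16ed)$.

Fix $2\le k\le k_*$, and let $y_i$ be the contribution of coordinate $i$ to $F_t(k)$. Suppose $i\in I$ has rank at least $k$. If $\chi_i=0$, it moves toward $0$, its rank falls by $2$, and its contribution falls by at least $y_i/2$. If $\chi_i=1$, its contribution rises by at most $y_i$.

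Let $B$ be the number of coordinates that the rule moves from a rank below $k$ to a rank at least $k$. Each of them then contributes $1$. Such a coordinate had rank $k-2$ or $k-1$, so it was exposed, and it moved away from $0$. Therefore $I$ contained another coordinate of strictly higher rank, hence of rank at least $k-1$. Counting ordered pairs and using \eqref{eq:fib},
\[
\E_tB\le\frac{d^2}{n^2}\,a_{k-2}a_{k-1}\le\frac{d\,a_k}{16n}.
\]
By \eqref{eq:c3} we have $y_i\le2^\Lambda$, and a nudge adds at most $2^{\Lambda+1}$. Thus $F_{t+1}(k)-F_t(k)\le U_t-V_t$, where
\[
V_t=\frac12\sum_{i\in I}y_i,\qquad
U_t=\frac32\sum_{i\in I}y_i\chi_i+B+2^{\Lambda+1}\one\{\text{a nudge occurs}\}.
\]
Both are at most $J=4d2^\Lambda=(\log n)^{O(1)}$. If $F_t(k)\ge a_k/2\ge\sqrt n/2$, then \eqref{eq:delta} gives
\[
2\E_tU_t\le\frac dnF_t(k)\Big(3\delta+\frac14\Big)+\frac{2^{\Lambda+2}}{n^2}\le\frac d{2n}F_t(k)=\E_tV_t .
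\]
Apply Lemma~\ref{lem:drift} with $a=a_k/2$. It shows that the bound at rank $k$ fails by time $\min\{n^A,\tau\}$ with probability at most $\exp(-n^{1/3})$. A union bound over $k\le k_*$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:top}
With high probability, \eqref{eq:c3} holds for all $t\le\min\{n^A,\tau\}$.
\end{lemma}

\begin{proof}
For small $d$ let $q=d/\sqrt n$ and $\rho=n^{1/3}$. For large $d$ let $q=\delta$ and $\rho=4$. In both cases
\[
4\le\rho\le n,\qquad q\rho\le\tfrac14,\qquad\rho^{-(\Lambda-h)}\le n^{-A-2}.
\]
Suppose $t<\tau$ and $|x_t(i)|\ge b+h$, so that $i$ has rank at least $2h$. Given $i\in I_{t+1}$, the rule moves $i$ toward $0$ unless $I_{t+1}$ contains a coordinate of higher rank. This exception has probability at most $q$, by \eqref{eq:c2} at $k=k_*$ for small $d$ and by \eqref{eq:delta} for large $d$. Allowing for a nudge,
\[
\E_t\,\rho^{|x_{t+1}(i)|-|x_t(i)|}\le\Big(1+\frac dn\Big(q\rho+\frac1\rho-1\Big)\Big)\Big(1+\frac\rho{n^2}\Big)\le\Big(1-\frac1n\Big)\Big(1+\frac1n\Big)\le1 .
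\]
So, until $\tau$, the process $\rho^{|x_t(i)|}$ is a supermartingale during each excursion of $|x_t(i)|$ in $[b+h,\infty)$. An excursion starts at a value at most $b+h+1$. It therefore reaches $b+\Lambda+1$ by time $\tau$ with probability at most $n^{-A-2}$. Sum over the $n$ coordinates and the $n^A$ starting times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
If $\tau\le n^A$, then one of \eqref{eq:c1}--\eqref{eq:c3} fails at time $\min\{n^A,\tau\}$. By Lemmas~\ref{lem:start}--\ref{lem:top}, this has probability $o(1)$. We have $b\le17L$. Moreover $\Lambda\le\ell_n+3A+8$ for small $d$, and $\Lambda\le\sqrt d$ for large $d$. Hence there is an absolute constant $C_0$ such that, with high probability,
\begin{equation}\label{eq:upper}
\max_{t\le n^A}\|x_t\|_\infty\le\ell_n+C_0\sqrt d+3A .
\end{equation}
With no nudges this is (i). It also gives (ii) for $T\le n^5$.

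Suppose $T>n^5$. For the first $T_0=T-n^5$ steps, choose each sign to minimize $Y_t=\|S_t\|_2$. For $v\ne0$ we have $\|v_I\|_2\ge\|v_I\|_2^2/\|v\|_2$, so \eqref{eq:khin} gives
\[
\E_t[Y_{t+1}^2-Y_t^2]=d-2\,\E_t|\langle S_t,X_{t+1}\rangle|\le d-\frac{dY_t}{2n}.
\]
By concavity of the square root, $\E_t[Y_{t+1}-Y_t]\le-d/(8n)$ when $Y_t\ge4n$. Also $|Y_{t+1}-Y_t|\le\sqrt d$. Let $s=1/(16n)$. Then $\E_te^{sY_{t+1}}\le(1-s^2d)e^{sY_t}$ when $Y_t\ge4n$, and $e^{sY_{t+1}}\le2$ otherwise. By induction,
\[
\E e^{sY_t}\le\frac2{s^2d}\le256n^2\qquad(t\le T_0).
\]
So with high probability $Y_{T_0}\le n^{3/2}$, and then $\|S_{T_0}\|_1\le n^2$.

For the last $n^5$ steps, write the signed sum as $x+v$, where initially $x=0$ and $v=S_{T_0}$. Choose the signs by applying the rule to $x$. After each step toss an independent coin with success probability $n^{-2}$. On a success, if $v\ne0$, move its first nonzero coordinate one unit toward $0$ and make the opposite change to $x$. This preserves $x+v$, and it is a nudge of $x$.

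With high probability there are at least $n^2$ successes, so that $v=0$ at time $T$. Then $S_T=x$, and \eqref{eq:upper} with $A=5$ proves (ii).
\end{proof}

We turn to the lower bound. Fix $\alpha\in(0,1]$ and an arbitrary online algorithm, and set $K=20/\sqrt\alpha$. Say that disjoint sets $P,Q$ of coordinates are \emph{$g$-separated} at time $t$ if $S_t(i)-S_t(j)\ge g$ for all $i\in P$ and $j\in Q$.

\begin{lemma}\label{lem:spread}
Let $t\ge\alpha n/2$ be deterministic. With high probability there are two sets, each of size at least $n/20$, that are $(\sqrt d/K-1)$-separated at time $t$.
\end{lemma}

\begin{proof}
Sort the coordinates of $S_t$, and let $P$ and $Q$ be the top and bottom $\lceil n/20\rceil$ of them. These are $0$-separated, so we may assume $d\ge K^2$. Let $\theta=K/\sqrt d\le1$. With $\mathrm i$ the imaginary unit, put
\[
Z_s=\frac1n\sum_{j=1}^ne^{\mathrm i\theta S_s(j)},\qquad W_s=\sum_{j\in I_{s+1}}e^{\mathrm i\theta S_s(j)}-dZ_s .
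\]
The variance formula for sampling without replacement gives $\E_s|W_s|^2\le d$. We have
\[
Z_{s+1}=\Big(1+\frac dn\big(e^{\mathrm i\theta\varepsilon_{s+1}}-1\big)\Big)Z_s+\frac{e^{\mathrm i\theta\varepsilon_{s+1}}-1}{n}\,W_s .
\]
For either sign, the coefficient of $Z_s$ has squared modulus
\[
1-\frac{2d}n\Big(1-\frac dn\Big)(1-\cos\theta)\le1-\frac{2d\theta^2}{5n}.
\]
With $\kappa=K^2/(5n)$, it follows that $|Z_{s+1}|\le(1-\kappa)|Z_s|+\theta|W_s|/n$. Hence
\[
|Z_t|\le e^{-\kappa t}+\frac\theta n\sum_{s<t}(1-\kappa)^{t-1-s}|W_s| .
\]
If each $|W_s|$ is replaced by $\E_s|W_s|\le\sqrt d$, the last term becomes at most $\theta\sqrt d/(n\kappa)=5/K$. The error made is a sum of martingale differences, with variance at most $\theta^2d/(n^2\kappa)=5/n$. So with high probability $|Z_t|\le e^{-40}+\frac14+o(1)<\frac12$.

If $P$ and $Q$ are not $(1/\theta)$-separated, then all the other coordinates lie in an interval of length $1/\theta$. In that case $|Z_t|\ge0.9\cos(1/2)-0.1-o(1)>\frac12$. Since $1/\theta=\sqrt d/K$, the lemma follows.
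\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
If two nonempty sets are $g$-separated at time $T$, then $\|S_T\|_\infty\ge g/2$. For large $d$ we have $\ell_n=o(\sqrt d)$, so Lemma~\ref{lem:spread} with $t=T$ suffices. Assume that $d$ is small.

For $j\ge1$ let
\[
t_j=\Big\lfloor\frac{\alpha n}{4dj^2}\Big\rfloor,\qquad\gamma_j=\frac{\alpha}{64dj^2}.
\]
Define $\xi_0=\zeta_0=\log20$ and
\[
\xi_j=\xi_{j-1}+\zeta_{j-1}+\log(1/\gamma_j),\qquad\zeta_j=\xi_{j-1}+\log(1/\gamma_j).
\]
Since $\varphi^2=\varphi+1$,
\[
\varphi\xi_j+\zeta_j=\varphi(\varphi\xi_{j-1}+\zeta_{j-1})+\varphi^2\log(1/\gamma_j).
\]
Thus $\xi_j\le C_1\varphi^j\log d$, with $C_1$ depending only on $\alpha$. Let $m$ be the largest integer with $C_1\varphi^m\log d\le\frac14\log n$. Then
\begin{equation}\label{eq:m}
m\ge2\ell_n-\frac{\log(4C_1\log d)}{\log\varphi}-1 .
\end{equation}
For $1\le j\le m$ we have $ne^{-\xi_j}\ge n^{3/4}$ and $t_j\ge8\gamma_jn$. Also $t_1+\dots+t_m\le\alpha n/2$.

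Divide the last $t_1+\dots+t_m$ of the $T$ steps into consecutive stages of lengths $t_1,\dots,t_m$. We claim that with high probability, for every $0\le j\le m$, the following holds after $j$ stages: there are two $(\sqrt d/K-1+j)$-separated sets, one of size at least $ne^{-\xi_j}$ and the other of size at least $ne^{-\zeta_j}$, in either order. The case $j=0$ is Lemma~\ref{lem:spread}.

Condition on the history before stage $j$, and let $P,Q$ be the sets given by the claim for $j-1$, with sizes $pn$ and $qn$. Call a step of the stage a \emph{collision} if its set contains an element of $P$ and an element of $Q$ that occur in no other set of the stage. A given set meets both $P$ and $Q$ with probability at least $pq$. Two given coordinates are avoided by all the other sets of the stage with probability at least $1-2dt_j/n\ge1/2$. So the expected number of collisions is at least
\[
\tfrac12t_jpq\ge4\gamma_jnpq\ge4ne^{-\xi_j}.
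\]
Likewise, the expected numbers of elements of $P$ and of $Q$ untouched during the stage are at least $\frac34|P|$ and $\frac34|Q|$.

These three counts depend only on the independent sets of the stage, and not on the signs. Replacing one set changes each count by at most $2d+1$. For collisions, this is because each coordinate of the old or new set can affect the status of at most one other step.

The bounded differences inequality \cite{McD} states that a function of $N$ independent variables, which changes by at most $\Delta$ when one variable is changed, falls $y$ below its mean with probability at most $\exp(-2y^2/(N\Delta^2))$. We use it with $N\le n$, $\Delta=2d+1$ and $y=n^{3/4}/4$. Except with probability at most $\exp(-n^{1/3})$, there are at least $2ne^{-\xi_j}$ collisions, and at least half of each of $P$ and $Q$ is untouched.

Whatever the algorithm does, at least $ne^{-\xi_j}$ of these collisions receive the same sign. If that sign is $+1$, then at least $ne^{-\xi_j}$ distinct elements of $P$ end the stage exactly one unit higher than they began it. Take these elements as the new $P$, and the untouched part of $Q$ as the new $Q$. If the sign is $-1$, take the untouched part of $P$ and the lowered elements of $Q$.

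In either case the separation grows by one. The untouched part has size at least $\frac12ne^{-\xi_{j-1}}\ge ne^{-\zeta_j}$, since $\zeta_{j-1}\le\xi_{j-1}$. A union bound over the $m=O(\log\log n)$ stages proves the claim.

Taking $j=m$ and using \eqref{eq:m}, we find that with high probability
\[
\|S_T\|_\infty\ge\ell_n+\frac{\sqrt d}{2K}-\frac{\log(4C_1\log d)}{2\log\varphi}-1\ge\ell_n+\frac{\sqrt d}{4K}-C',
\]
where $C'$ depends only on $\alpha$.
\end{proof}

\end{document}
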